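\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\RD}{R_{D^{(*)}}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\begin{center}
{\Large\bf Di-tau and $Z$-pole signals of the $\RD$ anomaly\\[2pt]
for arbitrary scalar leptoquark sectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We derive the minimal signals that the $\RD$ excess implies for any number of
scalar leptoquarks (LQs) coupled to the third lepton generation, in any
representations and with arbitrary complex couplings to the three quark
generations. Different scalar LQs cannot cancel each other in the
flavor-diagonal di-tau amplitudes, nor in the top-quark loops of
$Z\to\tau\bar\tau$, and the $b\to c\tau\bar\nu$ amplitude is bounded by the
geometric mean of the two. We show that every sector of $R_2$ doublets gives at
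least the di-tau yield of the two-coupling benchmark, bin by bin. For sectors
without $R_2$ we find
$\delta g_L^\tau+\delta g_L^{\nu_\tau}\ge6.3\times10^{-4}\,|g_{V_L}|$, with an
optimal constant for masses above $1.5$~TeV. For arbitrary mixtures with masses
of $1.5$--$5$~TeV, a $13\%$ excess that leaves the $Z$ couplings unchanged needs
a total up- and charm-initiated di-tau coefficient of at least $0.55\TeV^{-2}$.

\tableofcontents

\section{Introduction}

Lepton flavor universality in semi-tauonic $B$ decays is tested by the ratios
\begin{equation}
\RD=\frac{\mathrm{Br}(B\to D^{(*)}\tau\bar\nu)}{\mathrm{Br}(B\to D^{(*)}l\bar\nu)},
\qquad l=e,\mu .
\end{equation}
The 2026 HFLAV average, as reconstructed in Ref.~\cite{Serao}, is $R_D=0.359(24)$
and $R_{D^*}=0.280(11)$. This is $3.7\sigma$ above the Standard Model (SM) values
$0.296(4)$ and $0.254(5)$. A preliminary BaBar result lowers the average to
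$0.337(22)$ and $0.262(10)$ and the tension to $2.0\sigma$, with a poor overall
fit. We quote numbers for the first average and give those for the second in
square brackets.

Building on Ref.~\cite{FGK}, Faroughy~\cite{Faroughy} argued that LHC di-tau
tails, together with lepton flavor violating decays, can corner the LQ
explanations of the excess. That argument assumes a definite field content and
definite Yukawa textures. Its lower limits on $B\to K\mu\tau$ and $\tau\to\mu\phi$
also need the muon couplings motivated by $R_{K^{(*)}}$, which now agree with the
SM~\cite{LHCb}. The collider limits have since been
sharpened~\cite{monotau,HighPT,ATLAS,DYSMEFT}. Among single scalars with two
couplings only $S_1$ remains fully viable, while $R_2$ is in tension with the
tails and with $Z\to\tau\bar\tau$~\cite{BFKP}. The relevance of $Z$ decays was
stressed in Ref.~\cite{FPP}. The one-loop corrections are
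known~\cite{Arnan,Crivellin,GMV}, and projections for a future $Z$ factory exist
for specific models~\cite{GTV,He}. Such a machine sees almost every one-particle
extension of the SM~\cite{AMR}, but several particles together can open blind
directions~\cite{Chala}.

This leaves open whether more LQs, or another flavor structure, could keep the
excess and erase the signals. We answer this question for scalar LQs by deriving
inequalities that hold for every multiplicity and every quark-flavor texture. To
our knowledge no such bounds have been given before. The link between the spin of
a mediator and the sign of its four-fermion coefficient is due to earlier work on
sum rules~\cite{RR,BPS}, and we take the loop functions from Ref.~\cite{Arnan}.
The new results are the general bound \eqref{eq:master}, the comparison with the
$R_2$ benchmark \eqref{eq:dom}, and the lower limits \eqref{eq:floor},
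\eqref{eq:trade} and \eqref{eq:null}. All derivations are analytic, and we perform
no new recast of LHC data.

\section{Effective theory}

\subsection{Semi-tauonic decays}
We normalize the low-energy coefficients as
\begin{multline}
\mathcal L=-2\sqrt2G_FV_{cb}\big[(1+g_{V_L})(\bar c_L\gamma^\mu b_L)(\bar\tau_L\gamma_\mu\nu_L)
+g_{S_L}(\bar c_Rb_L)(\bar\tau_R\nu_L)\\
+g_T(\bar c_R\sigma^{\mu\nu}b_L)(\bar\tau_R\sigma_{\mu\nu}\nu_L)\big]+\text{h.c.}
\end{multline}
With $r_{D^{(*)}}=\RD/\RD^{\rm SM}$, Ref.~\cite{IKW} gives at the scale $m_b$
\begin{align}
r_D&=|1+g_{V_L}|^2+1.01|g_{S_L}|^2+0.84|g_T|^2
+\re[(1+g_{V_L})(1.49g_{S_L}+1.08g_T)^*],\nonumber\\
r_{D^*}&=|1+g_{V_L}|^2+0.04|g_{S_L}|^2+16.0|g_T|^2
-\re[(1+g_{V_L})(0.11g_{S_L}+5.17g_T)^*].\label{eq:rD}
\end{align}
At the TeV scale scalar LQs generate $g_{S_L}=-4g_T\equiv c_1$ through $S_1$ and
$g_{S_L}=4g_T\equiv c_2$ through $R_2$. Running down from $1.5$~TeV
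gives~\cite{BFKP}
\begin{equation}
g_{S_L}(m_b)=1.83\,(c_1+c_2),\qquad g_T(m_b)=0.208\,(c_2-c_1).\label{eq:run}
\end{equation}
The errors of $R_D$ and $R_{D^*}$ are anticorrelated, so we measure the size of
the anomaly by the average $r=\frac14r_D+\frac34r_{D^*}$. Its central value is
$r=1.13\ [1.06]$, and Eqs.~\eqref{eq:rD} and \eqref{eq:run} give
\begin{equation}
r=|1+g_{V_L}|^2+0.946|c_1+c_2|^2+0.528|c_1-c_2|^2
+\re[(1+g_{V_L})(1.281c_1-0.220c_2)^*].\label{eq:r}
\end{equation}

\subsection{$Z$ couplings}
The SM couplings of a fermion $f$ with chirality $X$ are $g_X^f=T_3-Qs_W^2$, with
$s_W^2=0.2315$. We write $\delta g_L^\tau$, $\delta g_R^\tau$ and $\delta g_L^\nu$
for the real parts of the LQ vertex corrections for $\tau$ and $\nu_\tau$ at
$q^2=m_Z^2$. These are departures from lepton universality, so oblique corrections
do not enter them. We will use two combinations,
\begin{equation}
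\delta_A=\delta g_L^\tau-\delta g_R^\tau,\qquad
\delta_Y=\delta g_L^\tau+\delta g_L^\nu .
\end{equation}
A positive $\delta_A$ reduces the magnitude of the axial coupling of the $\tau$.

\section{Scalar leptoquark models}

\subsection{General Lagrangian}
Five scalar representations couple a SM quark to a SM lepton~\cite{Dorsner}:
$S_1\sim(\bar{\bf3},{\bf1})_{1/3}$, $S_3\sim(\bar{\bf3},{\bf3})_{1/3}$,
$R_2\sim({\bf3},{\bf2})_{7/6}$, $\tilde R_2\sim({\bf3},{\bf2})_{1/6}$ and
$\tilde S_1\sim(\bar{\bf3},{\bf1})_{4/3}$. We allow any number of copies of each.
In the mass basis, with $q=u,c,t$ and $p=d,s,b$, each copy has the interactions
\begin{align}
\mathcal L={}&S_1\big(y_{1L}^q\,\overline{q_L^C}\tau_L-y_{1L}^p\,\overline{p_L^C}\nu_L
+y_{1R}^q\,\overline{q_R^C}\tau_R\big)
-S_3^{1/3}\big(y_3^q\,\overline{q_L^C}\tau_L+y_3^p\,\overline{p_L^C}\nu_L\big)\nonumber\\
&+\sqrt2\,\big(S_3^{-2/3}y_3^q\,\overline{q_L^C}\nu_L-S_3^{4/3}y_3^p\,\overline{p_L^C}\tau_L\big)
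+R_2^{5/3}\big(y_{2R}^q\,\bar q_L\tau_R-y_{2L}^q\,\bar q_R\tau_L\big)\nonumber\\
&+R_2^{2/3}\big(y_{2R}^p\,\bar p_L\tau_R+y_{2L}^q\,\bar q_R\nu_L\big)
+\tilde y_2^p\,\bar p_R\big(\tilde R_2^{-1/3}\nu_L-\tilde R_2^{2/3}\tau_L\big)\nonumber\\
&+\tilde y_1^p\,\tilde S_1\overline{p_R^C}\tau_R+\text{h.c.}\label{eq:L}
\end{align}
We call $y_{1L}$, $y_3$ and $y_{2R}$ the doublet couplings. Their up-type and
down-type components are related by the CKM matrix $V$, for $R_2$, or by $V^*$.
All couplings are otherwise arbitrary complex numbers.

We make three assumptions.
\begin{enumerate}
\item The LQs are the only new states. They couple to the third lepton generation
and have no diquark couplings.
\item Higgs couplings that would split or mix the multiplets are absent.
\item All masses satisfy $m_n\ge M_0=1.5$~TeV, the benchmark value of
Ref.~\cite{BFKP}. An upper limit is needed only in Sec.~\ref{sec:mix}.
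\end{enumerate}
We work at tree level for $B$ decays and Drell--Yan production, with all states
matched at the common scale $M_0$. For $Z$ decays we work at one loop and at first
order in $1/m_n^2$.

\subsection{A flavor-independent bound on $\RD$}
Define an inner product on the copies $n$ of a given representation by
$\langle x,y\rangle=\sum_nx_ny_n^*/m_n^2$, and let $\|y\|^2=\langle y,y\rangle$.
The standard tree-level matching~\cite{Faroughy,Dorsner}, summed over copies, is
\begin{equation}
g_{V_L}=\kappa\big(\langle y_{1L}^b,y_{1L}^c\rangle-\langle y_3^b,y_3^c\rangle\big),\quad
c_1=-\kappa\langle y_{1L}^b,y_{1R}^c\rangle,\quad
c_2=\kappa\langle y_{2L}^c,y_{2R}^b\rangle ,\label{eq:match}
\end{equation}
where $\kappa=v^2/(4V_{cb})=0.370\TeV^2$ for $V_{cb}=0.041$. Every term pairs a
doublet coupling of the $b$ quark with a coupling of charm to the $\tau$. We
therefore introduce
\begin{gather}
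B_1=\|y_{1L}^b\|^2+\|y_3^b\|^2,\qquad B_2=\|y_{2R}^b\|^2,\qquad B=B_1+B_2,\nonumber\\
K_q^{LL}=\|y_{1L}^q\|^2+\|y_3^q\|^2,\quad K_q^{RR}=\|y_{1R}^q\|^2,\quad
K_q^{RL}=\|y_{2L}^q\|^2,\quad K_q^{LR}=\|y_{2R}^q\|^2 .
\end{gather}
The superscripts are the chiralities of the quark and of the $\tau$. We also set
$K^{XY}=K_u^{XY}+K_c^{XY}$ and $K=\sum_{XY}K^{XY}$. For a single LQ with one charm
coupling, $K=|y|^2/m^2$.

The Cauchy--Schwarz inequality applied to Eq.~\eqref{eq:match} gives
\begin{equation}
|g_{V_L}|\le\kappa\sqrt{B_1K_c^{LL}},\qquad
|c_1|\le\kappa\sqrt{B_1K_c^{RR}},\qquad
|c_2|\le\kappa\sqrt{B_2K_c^{RL}}.\label{eq:CS}
\end{equation}
The part of $r-1$ linear in the coefficients is
$2\re(g_{V_L}+0.641c_1-0.110c_2)$. By Eq.~\eqref{eq:CS} and a second use of
Cauchy--Schwarz, it is at most $2\kappa\sqrt{BH}$, where
\begin{equation}
H=\big(\sqrt{K^{LL}}+0.641\sqrt{K^{RR}}\big)^2+0.0121\,K^{RL}\le1.411\,K .\label{eq:H}
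\end{equation}
The quadratic part $\mathcal Q$ is a sum of decay rates, so $\sqrt{\mathcal Q}$
obeys the triangle inequality. On $(g_{V_L},c_1)$ its matrix is
$\left(\begin{smallmatrix}1&0.641\\0.641&1.474\end{smallmatrix}\right)$, with
largest eigenvalue $1.92$, and the coefficient of $|c_2|^2$ is $1.474$. Hence
\begin{equation}
\sqrt{\mathcal Q}\le\kappa\sqrt{1.92\,B_1(K^{LL}+K^{RR})}+\kappa\sqrt{1.474\,B_2K^{RL}}
\le\kappa\sqrt{1.92\,BK}.\label{eq:Q}
\end{equation}
Adding the two parts, every sector satisfies
\begin{equation}
\boxed{\;r-1\le2.38\,\kappa\sqrt{BK}+1.92\,\kappa^2BK\;}\label{eq:master}
\end{equation}
The measured excess thus requires
\begin{equation}
\sqrt{BK}\ge P,\qquad P=0.142\ [0.067]\TeV^{-2}.\label{eq:P}
\end{equation}
In the next two sections we show that $K$ is controlled by the di-tau tails and
$B$ by the $Z$ pole.

\section{LHC phenomenology}

\subsection{Di-tau tails without cancellations}
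We treat the quarks and the $\tau$ as massless and the $\tau$ decays as collinear,
so that different flavor and helicity channels add incoherently. For $q=u,c$ the
channel $q_X\bar q_X\to\tau_Y\bar\tau_Y$ has
\begin{equation}
\frac{d\hat\sigma}{dt}=\frac{\hat t^{\,2}}{48\pi s^2}\big(C^{XY}_{{\rm SM},q}+C_q^{XY}\big)^2,\qquad
C^{XY}_{{\rm SM},q}=\frac{e^2Q_qQ_\tau}{s}+\frac{g_Z^2\,g_X^qg_Y^\tau}{s-m_Z^2},
\end{equation}
with $g_Z=e/(s_Wc_W)$. Here $\hat t=u$ for $X=Y$ and $\hat t=t$ for $X\ne Y$. A
Fierz transformation of the exchange diagrams gives
\begin{equation}
C_q^{XY}=\frac{\epsilon_{XY}}2\sum_n\frac{|y_n^q|^2}{m_n^2-\hat t},\qquad
\epsilon_{LL}=\epsilon_{RR}=+1,\quad\epsilon_{LR}=\epsilon_{RL}=-1 ,\label{eq:C}
\end{equation}
where the sum runs over the couplings that appear in $K_q^{XY}$. The sign depends
only on the helicities, and not on the representation or the phases. Since
$\hat t\le0$ and $m_n\ge M_0$,
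\begin{equation}
|C_q^{XY}|\ge\frac{K_q^{XY}}{2(1+|\hat t|/M_0^2)},\label{eq:prop}
\end{equation}
with equality when all masses equal $M_0$. The mono-tau amplitudes have no such
property, because they are sums of terms with arbitrary phases.

Interference with the SM can be destructive, but it cannot remove the constraint.
In any signal region the yield of a channel is $\int d\mu\,(C_{\rm SM}+C)^2$. The
positive measure $\mu$ contains the parton densities, the phase space and the
efficiency. Let $N_{\rm SM}=\int d\mu\,C_{\rm SM}^2$ and
$n=\int d\mu\,[2(1+|\hat t|/M_0^2)]^{-2}$ for each channel. The triangle
inequality in $L^2(\mu)$ and Eq.~\eqref{eq:prop} show that the total expected
count $N$ in the region obeys
\begin{equation}
N\ge\sum_{q=u,c}\sum_{XY}\Big(K_q^{XY}\sqrt{n_q^{XY}}-\sqrt{N^{XY}_{{\rm SM},q}}\Big)_+^2 ,
\label{eq:count}
\end{equation}
where $(x)_+=\max(x,0)$. An upper limit on $N$ therefore bounds all eight
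$K_q^{XY}$ at once. The constants follow from simulating the SM and a single LQ of
mass $M_0$.

\subsection{The least visible $R_2$ sector}\label{sec:dom}
For sectors made of $R_2$ doublets we can say more. Their flavor-diagonal,
chirality-conserving channels are $p_L\tau_R$, $q_R\tau_L$ and $q_L\tau_R$.
Equation~\eqref{eq:C} holds in all three, with $\epsilon=-1$. The corresponding SM
coefficients, in units of $g_Z^2$, are
\begin{equation}
\frac{0.0593}{s}-\frac{0.0979}{s-m_Z^2},\qquad
-\frac{0.1186}{s}+\frac{0.0414}{s-m_Z^2},\qquad
-\frac{0.1186}{s}+\frac{0.0800}{s-m_Z^2}.
\end{equation}
All three are negative for $\sqrt s>160$~GeV. In this region every $R_2$ amplitude
either interferes constructively with the SM or, if it changes flavor or
chirality, does not interfere at all.

Take any $R_2$ sector with $c_2\neq0$, and put
$\theta=|c_2|/(\kappa\sqrt{B_2K_c^{RL}})$. By Eq.~\eqref{eq:CS}, $\theta\le1$.
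Define a benchmark with one doublet of mass $M_0$ and two couplings,
\begin{equation}
|y_{2R}^b|^2=\theta B_2M_0^2,\qquad|y_{2L}^c|^2=\theta K_c^{RL}M_0^2 .
\end{equation}
With a suitable relative phase it has the same $c_2$, and so the same
$b\to c\tau\bar\nu$ observables. By Eq.~\eqref{eq:prop} and its analog for the $b$
quark, the $b_L\tau_R$ and $c_R\tau_L$ amplitudes of the original sector are at
least as large as those of the benchmark at every phase-space point. Its other
channels only add events. Therefore
\begin{equation}
\boxed{\;N_i^{\rm sector}\ge N_i^{\rm benchmark}\ge N_i^{\rm SM}\;}\label{eq:dom}
\end{equation}
in every bin $i$ with $\sqrt s>160$~GeV, for any parton densities and any
acceptance. Here we have dropped the CKM-induced channels of the benchmark, which
are of order $|V_{cb}|^2$ in the rate.

For Poisson counts with fixed backgrounds, the likelihood ratio of the benchmark
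to the SM increases with each count. If the data contain too few events for the
benchmark, the same test rejects the original sector at least as strongly. The
di-tau limit on $c_2$ obtained by scanning the two-coupling model, which is the
one studied in Ref.~\cite{BFKP}, thus holds for all $R_2$ sectors. Neither extra
copies nor another texture can weaken it.

\section{Narrowing the window at the $Z$ pole}

\subsection{One-loop weights}
Consider a Yukawa coupling $y$ between a lepton $\ell$ of chirality $Y$ and a
quark $f$ of chirality $X$. At first order in $1/m^2$, Eqs.~(22)--(25) of
Ref.~\cite{Arnan} read
\begin{align}
\delta g_Y^\ell&=\frac3{16\pi^2}\,\frac{|y|^2}{m^2}\,w_f,\nonumber\\
w_t&=\sigma_Y\Big[\frac{m_t^2}2\Big(\ln\frac{m^2}{m_t^2}-1\Big)+\frac{m_Z^2}{12}\Big]
+\frac{m_Z^2}3\Big[G\Big(\ln\frac{m^2}{m_t^2}-\frac32\Big)+\frac{g_Y^\ell}6\Big],\nonumber\\
w_{f\ne t}&=\frac{m_Z^2}3\Big[G\Big(\ln\frac{m^2}{m_Z^2}+\frac16\Big)+\frac{g_Y^\ell}6\Big].
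\label{eq:w}
\end{align}
Here $\sigma_L=-\sigma_R=1$. We have $G=g_X^f$ for $R_2$ and $\tilde R_2$, and
$G=-g_X^f$ for $S_1$, $S_3$ and $\tilde S_1$. We take $m_t=150$~GeV, the running
mass at an intermediate scale.

The $m_t^2$ term has a sign fixed by the lepton chirality alone. The top loops of
all scalar LQs therefore add up in $\delta_A$. The light-quark loops have both
signs and must be kept, since the charm couplings can be large.

For a doublet coupling $\sum_p|y^p|^2=\sum_q|y^q|^2$, so the down-type loops can
be absorbed into the up-type weights. Summing Eq.~\eqref{eq:w} over the components
in Eq.~\eqref{eq:L} gives Table~\ref{tab:w}. For example, the light weight of $y_3$
in $\delta g_L^\tau$ is $w_u+2w_d=(-5.65+2\times6.635)\times10^{-3}\TeV^2$. Each
entry is linear in $\ln m^2$ and grows in magnitude with $m$. The same is true of
the sums of columns used below.

\begin{table}[t]\centering
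\begin{tabular}{|l|cc|cc|cc|}\hline
&\multicolumn{2}{c|}{$\delta g_L^\tau$}&\multicolumn{2}{c|}{$-\delta g_R^\tau$}
&\multicolumn{2}{c|}{$\delta g_L^\nu$}\\
Coupling&top&light&top&light&top&light\\\hline\hline
$S_1$: $y_{1L}$&38.2&$-5.65$&&&6.99&6.99\\
$S_3$: $y_3$&51.4&7.62&&&84.0&$-3.60$\\
$R_2$: $y_{2R}$&&&44.8&1.02&&\\\hline
$S_1$: $y_{1R}$&&&39.8&$-2.57$&&\\
$R_2$: $y_{2L}$&39.8&$-2.59$&&&40.2&$-2.24$\\
$\tilde R_2$: $\tilde y_2$&&1.11&&&&1.46\\
$\tilde S_1$: $\tilde y_1$&&&&1.13&&\\\hline
\end{tabular}
\caption{Weights at $m=M_0$, in units of $10^{-3}\TeV^2$. They multiply
$3|y^t|^2/(16\pi^2m^2)$ (top) and $3(|y^u|^2+|y^c|^2)/(16\pi^2m^2)$ (light). For
the last two rows the light sum runs over $d,s,b$.}\label{tab:w}
\end{table}

Suppose that a doublet coupling enters an observable with positive weights
$\alpha$ (top) and $\beta$ (light), including the factor $3/16\pi^2$. Its
contribution is $y^\dagger Wy/m^2$, where $W=\mathrm{diag}(\beta,\beta,\alpha)$ in
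the up-type basis. With $\lambda^2=|V_{ub}|^2+|V_{cb}|^2=(0.0412)^2$, the matrix
elements of $W^{-1}$ along the $b$ and $c$ directions are
\begin{equation}
W^{-1}_{bb}=\frac{1-\lambda^2}\alpha+\frac{\lambda^2}\beta,\qquad
W^{-1}_{cc}=\frac1\beta,\qquad|W^{-1}_{bc}|=\frac{|V_{cb}|}\beta .
\end{equation}
It follows that
\begin{equation}
|y^b|^2\le W^{-1}_{bb}\;y^\dagger Wy,\qquad
|y^by^c|\le\tfrac12\Big(\sqrt{W^{-1}_{bb}W^{-1}_{cc}}+|W^{-1}_{bc}|\Big)\,y^\dagger Wy .
\label{eq:W}
\end{equation}
The first inequality is Cauchy--Schwarz. For the second, put $\xi=W^{1/2}y$ and
write $y^b=\eta^\dagger\xi$ and $y^c=\zeta^\dagger\xi$. Choose the phase of
$\zeta$ so that $y^{b*}y^c\ge0$. This product is then the expectation value in
$\xi$ of $\frac12(\eta\zeta^\dagger+\zeta\eta^\dagger)$, whose largest eigenvalue
is $\frac12(|\eta||\zeta|+\re\,\eta^\dagger\zeta)$. Both inequalities are attained.

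\subsection{Sectors without $R_2$}
In $\delta_Y$ the weights of $y_{1L}$ are $45.1$ and $1.34$, and those of $y_3$ are
three times larger. The weight of $\tilde y_2$ is positive, and $y_{1R}$ and
$\tilde y_1$ do not contribute. In the absence of $R_2$, $\delta_Y$ is therefore a
sum of non-negative terms. It is bounded below by using the $S_1$ weights at $M_0$,
$\alpha=8.58\times10^{-4}\TeV^2$ and $\beta=2.55\times10^{-5}\TeV^2$, for every
$S_1$ and $S_3$. In units of $\mathrm{TeV}^{-2}$ these give $W^{-1}_{bb}=1.23\times10^3$,
and the second coefficient in Eq.~\eqref{eq:W} is $4.28\times10^3$. Summing over
states and using Eqs.~\eqref{eq:match} and \eqref{eq:P}, we obtain
\begin{equation}
\boxed{\;\delta_Y\ge6.3\times10^{-4}\,|g_{V_L}|,\qquad
\delta_Y\ge8.1\times10^{-4}\TeV^2\,B\ge8.1\times10^{-4}\TeV^2\,\frac{P^2}K\;}
\label{eq:floor}
\end{equation}
A single $S_1$ of mass $M_0$ attains the bound in terms of $g_{V_L}$, and another
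choice of its couplings attains the bound in terms of $B$.

The first bound needs no collider input. A pure $V-A$ solution has
$|g_{V_L}|\ge\sqrt r-1$, so
\begin{equation}
\delta_Y\ge3.9\ [1.8]\times10^{-5}.
\end{equation}
This covers all $V-A$ models built from $S_1$ and $S_3$, including those in which
the two cancel in $b\to s\nu\bar\nu$. A pure Scalar/Tensor solution needs
$|c_1|\ge0.092\ [0.045]$ by Eq.~\eqref{eq:r}. Equation~\eqref{eq:CS} then gives
$\delta_Y\ge5.0\ [1.2]\times10^{-5}\TeV^{-2}/K_c^{RR}$. For any combination of
the two, each di-tau limit on $K$ implies a non-zero floor, as listed in
Table~\ref{tab:floor}.

\subsection{Sectors made of $R_2$}
Here only $y_{2R}$ contributes to $\delta g_R^\tau$, and both of its weights are
positive. Equation~\eqref{eq:W} with the weights $44.8$ and $1.02$ gives
\begin{equation}
-\delta g_R^\tau\ge7.9\times10^{-4}\TeV^2\,B_2 .\label{eq:gR}
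\end{equation}
For the benchmark of Sec.~\ref{sec:dom} the shift is
$8.5\times10^{-4}\TeV^2\,\theta B_2$. Its $Z$-pole limit thus also extends to all
$R_2$ sectors, with a loss of at most $8\%$.

Eliminating $\re\,c_2$ between the two relations \eqref{eq:rD} gives
\begin{equation}
0.302\,(r_D-1)+0.698\,(r_{D^*}-1)=1.61\,|c_2|^2 ,
\end{equation}
so the central values require $|c_2|=0.29\ [0.20]$. LEP measured
$g_R^\tau=0.23274(62)$~\cite{LEP}, against $0.2321$ in the SM. At two standard
deviations $-\delta g_R^\tau<6\times10^{-4}$, and hence $B_2<0.76\TeV^{-2}$. By
Eq.~\eqref{eq:CS}, every $R_2$ sector that reproduces the central values has
\begin{equation}
K_c^{RL}>0.8\ [0.38]\TeV^{-2}.
\end{equation}
Its $c\bar c\to\tau\bar\tau$ signal is at least that of one doublet of mass
$1.5$~TeV with $|y_{2L}^c|=1.3\ [0.9]$.

\subsection{Arbitrary mixtures}\label{sec:mix}
We now allow all five representations together, with $1.5\TeV\le m_n\le5\TeV$.
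Every negative entry of Table~\ref{tab:w} belongs to a coupling counted in $K$.
Hiding the top loops therefore has a cost in the di-tau tails.

\paragraph{The axial coupling.}
Let $T=\|y_{1L}^t\|^2+\|y_3^t\|^2+\|y_{2R}^t\|^2$. In $\delta_A$ the smallest top
weight is $38.2$, at $M_0$. The most negative light weight is that of $y_{1L}$,
which reaches $-7.96$ at $5$~TeV. Hence $\delta_A\ge aT-bK$, with
$a=7.2\times10^{-4}\TeV^2$ and $b=1.52\times10^{-4}\TeV^2$. Expressing each $y^b$
through $y^u$, $y^c$ and $y^t$, the triangle inequality gives
$\sqrt B\le\sqrt T+\lambda\sqrt K$. With Eq.~\eqref{eq:P} we conclude that
\begin{equation}
\boxed{\;\delta_A\ge a\Big(\frac P{\sqrt K}-\lambda\sqrt K\Big)_+^2-bK\;}\label{eq:trade}
\end{equation}
The right-hand side decreases with $K$, so $K$ may be replaced by its upper limit.
It is positive for $K<P/(\lambda+\sqrt{b/a})=0.28\ [0.13]\TeV^{-2}$.

The negative term cannot be removed. If all masses equal $M_0$, then
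$b=1.08\times10^{-4}\TeV^2$ and the threshold for $r=1.13$ is $0.33\TeV^{-2}$. Now
take a single $S_1$ with only $y_{1L}^t$ and $y_{1L}^c$, both positive. It has
$\delta_A=aT-bK$ and
$g_{V_L}=\kappa\sqrt K(|V_{tb}|\sqrt T+|V_{cb}|\sqrt K)$, and it reaches $r=1.13$
with $\delta_A=0$ at $K=0.40\TeV^{-2}$. Without further observables, the threshold
for degenerate masses can thus be raised by about $20\%$ at most.

\paragraph{Adding the invisible width.}
In $\delta_A+\delta g_L^\nu$ every doublet coupling has weights of at least $44.8$
and $1.02$, as in Eq.~\eqref{eq:gR}. The only negative weights are the light ones
of $y_{1R}$ and $y_{2L}$, which reach $-3.60$ and $-6.89$ at $5$~TeV. Therefore
\begin{equation}
\delta_A+\delta g_L^\nu\ge7.9\times10^{-4}\TeV^2\,\big(B-0.087K^{RR}-0.166K^{RL}\big).
\end{equation}
Suppose that the left-hand side is zero or negative, so that
$B\le0.087K^{RR}+0.166K^{RL}$. A weighted Cauchy--Schwarz inequality in
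Eq.~\eqref{eq:H} gives $H\le1.822K^{LL}+0.911K^{RR}+0.0121K^{RL}$. Then
\begin{equation}
2\sqrt{BH}\le\tfrac{10}3B+\tfrac3{10}H
\le0.547K^{LL}+0.564K^{RR}+0.557K^{RL}\le0.57\,K .
\end{equation}
Using $B\le0.166K$ in Eq.~\eqref{eq:Q}, we find $r-1\le0.211K+0.044K^2$, with $K$
in $\mathrm{TeV}^{-2}$. Thus
\begin{equation}
\boxed{\;\delta_A+\delta g_L^\nu\le0\quad\Longrightarrow\quad
K\ge0.55\ [0.26]\TeV^{-2}\;}\label{eq:null}
\end{equation}
For a single coupling at $1.5$~TeV this corresponds to $|y|\ge1.1\ [0.76]$.

\begin{table}[t]\centering
\begin{tabular}{|l|c|c|c|c|}\hline
Upper limit on $K$ in $\mathrm{TeV}^{-2}$&1&0.5&0.25&0.1\\\hline\hline
$10^5\,\delta_Y$, no $R_2$&1.6 [0.36]&3.2 [0.72]&6.5 [1.4]&16 [3.6]\\
$10^5\,\delta_A$, any mixture&--&--&1.1 [--]&12 [1.3]\\\hline
\end{tabular}
\caption{Lower limits from Eqs.~\eqref{eq:floor} and \eqref{eq:trade} for
$r=1.13\ [1.06]$. A dash means that the limit is not positive.}\label{tab:floor}
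\end{table}

\paragraph{Experimental reach.}
The floors in Table~\ref{tab:floor} lie below the LEP sensitivity, which is
$6\times10^{-4}$ for $\delta_A$. The effective number of neutrinos shifts by
$4\,\delta g_L^\nu$. A measurement of it at the $10^{-4}$ level, roughly the goal
of FCC-ee~\cite{FCC}, would reach the scale of the floors on $\delta_Y$, though
without a large margin. Present di-tau searches probe couplings of order one at
$1.5$~TeV~\cite{HighPT,BFKP}. Whether the HL-LHC reaches the threshold
\eqref{eq:null} depends on the constants in Eq.~\eqref{eq:count}, which we have
not computed.

\subsection{The vector $U_1$}
For vector LQs the loop depends on the UV completion, and we can offer only a
leading-logarithmic estimate. The light-quark logarithm in Eq.~\eqref{eq:w} is
fixed by the four-fermion coefficient $C$, through $G|y|^2/m^2=-2Cg_X^f$. A vector
$U_1\sim({\bf3},{\bf1})_{2/3}$ couples the $\tau$ only to down-type quarks, with
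$C=-|x^p_{L,R}|^2/m^2$. No top loop enters $\delta_A$, and all light loops are
negative. For any number of copies above $M_0$ this gives
$-\delta_A\gtrsim2.5\times10^{-4}\TeV^2\sum_p\|x_L^p\|^2$.

The matching is $g_{V_L}=2\kappa\langle x_L^c,x_L^b\rangle$, and Eq.~\eqref{eq:W}
with $W=1$ gives $|g_{V_L}|\le\kappa(1+|V_{cb}|)\sum_p\|x_L^p\|^2$. We therefore
expect
\begin{equation}
-\delta_A\gtrsim6.5\times10^{-4}\,|g_{V_L}|
\end{equation}
for every flavor texture. The sign is opposite to that of the scalar top loops.
Threshold corrections from the other states of a UV completion can alter this
estimate.

\section{Conclusion}
We have extended the complementarity between di-tau tails and precision
observables from specific LQ textures to general scalar LQ sectors coupled to the
third lepton generation. The $\RD$ excess fixes a minimal product of two positive
quantities. One is probed by $c\bar c$ and $u\bar u$ annihilation at the LHC, and
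the other by top loops in $Z$ decays.

Three results follow. (i) The di-tau limit on the minimal $R_2$ model holds for
any number of $R_2$ doublets, and its $Z$-pole limit does so within $8\%$.
(ii) Without $R_2$, an explanation of the excess always shifts the $Z$ couplings
of the third lepton doublet, by at least $6.3\times10^{-4}|g_{V_L}|$ in
$\delta_Y$. (iii) A general mixture can hide from these couplings only if
$K\ge0.55\ [0.26]\TeV^{-2}$. None of these statements uses $R_{K^{(*)}}$, lepton
flavor violation or a flavor symmetry.

The numerical constants carry the uncertainties of the form factors and of
higher-order QCD and Yukawa corrections, which we have not included. The bounds
do not cover sectors that mix scalars with new vectors or vector-like fermions,
or LQ mixing through the Higgs field, where cancellations are possible.

\end{document}
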